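# The Finite-Sample Minimax Error of Location Estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how accurately a shift of a known density $f$ can be estimated from $n$ samples with failure probability $\delta$. Existing bounds use smoothed Fisher information or two-point testing, and both can miss the optimal error by a polynomial factor. We determine the optimal error for every unimodal $f$ and all $n\gtrsim\log\frac1\delta$, up to universal constant factors in the error and the sample size. It is the largest radius $r$ at which the potential $n\,h(f*\mathcal N(0,r^2))-\log r$ is within $\log\frac1\delta$ of its minimum. Here $h$ is entropy, and mass $\frac1n\log\frac1\delta$ is first removed from the peak of $f$. A modified maximum likelihood estimator attains this error. For superpolynomially small $\delta$, we also find the optimal error exponent to within a factor $1+o(1)$, for arbitrary densities of bounded variation.

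## 1 Introduction

Let $f$ be a known density on $\mathbb R$, and write $f^\lambda(x)=f(x-\lambda)$. In location estimation we observe $n$ i.i.d. samples from $f^\lambda$ and must estimate $\lambda$. The basic quantity is the *minimax error* $\varepsilon^*(n,\delta)$. It is the infimum of those $\varepsilon$ for which some estimator satisfies $|\hat\lambda-\lambda|\le\varepsilon$ with probability at least $1-\delta$, for every $\lambda$.

For a fixed regular $f$ and $n\to\infty$, the Fisher information $\mathcal I$ determines this error. Gupta, Lee, Price and Valiant [GLPV22] began a theory that holds at a given $n$. They add Gaussian noise of radius $r$ and achieve error $(1+o(1))\sqrt{2\log\frac1\delta/(n\mathcal I_r)}$, where $\mathcal I_r$ is the Fisher information of the smoothed density. Their matching lower bound also concerns the smoothed density, so it does not say what is possible for $f$ itself. They later constructed minimax-optimal estimators [GLPV23], but without a formula for the error.

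This paper gives such a formula for all unimodal densities, with no smoothness, symmetry or moment assumption and no logarithmic loss.

### 1.1 Obstacles to a Tight Theory

There are two natural candidates for the formula, and each fails on a simple unimodal example. Throughout, $L=\log\frac1\delta$.

**The uniform distribution.** Here $\mathcal I_r\asymp1/r$ for small $r$. The radius prescribed in [GLPV22] is at least of order $(L/n)^{1/8}$, which gives error $(L/n)^{9/16}$ at best. The midrange has error $O(L/n)$. A tight theory must therefore choose the radius according to $f$.

**Gaussian with a hidden spike.** Le Cam's two-point bound is the largest shift that $n$ samples cannot distinguish from zero. It is correct for the uniform distribution. Now let
$$f=(1-\alpha)\,\mathcal N(0,1)+\alpha\,\mathcal N(0,\alpha^2),\qquad 1\ll n\alpha\ll\log n. \tag{1}$$
Two shifts at distance $4\alpha$ are easy to tell apart, because we only need to count the samples near two specified points. An estimator, however, has to search for the spike. The Gaussian part leaves a window of width $n^{-1/2}$, and this window contains many chance clusters as dense as the true one. The minimax error stays at $n^{-1/2}$, almost the square root of the two-point bound.

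### 1.2 Our Results and Approach

The second example suggests comparing the information held at a range of scales with the cost of searching that range. For a density $g$, let $\mathcal I_r$ be the Fisher information of $g_r=g*\mathcal N(0,r^2)$, and put
$$J(r)=r^2\mathcal I_r,\qquad A(r,s)=\int_r^sJ(v)\,\frac{dv}{v}.$$
By de Bruijn's identity, $A(r,s)=h(g_s)-h(g_r)$ whenever these entropies are finite. It measures the information per sample at the scales between $r$ and $s$. Narrowing an interval of length $s$ to one of length $r$ costs $\log(s/r)$ nats.

Fix a real number $m\ge2L$, which plays the role of the sample size, and let $\tau=L/m$. A part of $f$ with mass $\tau$ is missed by all $m$ samples with probability about $\delta$, so we remove that much from the peak. Choose $M$ with $\int(f-M)_+=\tau$, and define the *capped density* and its *potential* by
$$g=\frac{\min(f,M)}{1-\tau},\qquad \Psi(r)=m\,A(1,r)-\log r .$$
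The potential tends to infinity as $r\to0$ and as $r\to\infty$ (Appendix A). Let $r^*$ be a global minimizer, and set
$$\rho(m,\delta)=\max\{r:\ \Psi(r)\le\Psi(r^*)+L\}.$$

**Theorem 1.1 (Minimax error).** *There is a universal constant $C$ such that, for every unimodal density $f$, every $\delta\le\frac1{10}$ and every $n\ge2C\log\frac1\delta$,*
$$\tfrac12\,\rho(Cn,\delta)\ \le\ \varepsilon^*(n,\delta)\ \le\ C\,\rho(n/C,\delta).$$

The stationary points of $\Psi$ solve $r=1/\sqrt{m\mathcal I_r}$, so each is a radius equal to its own Cramér–Rao error. There can be many such points, and the theorem selects the global minimizer. When two local minima change order, the minimax error can fall by a polynomial factor while $n$ grows by a constant factor.

The upper bound is attained by the following algorithm with $m=n/C$.

> **Algorithm 1: Capped MLE for a known unimodal model**
>
> **Input parameters:** description of $f$, failure probability $\delta$, parameter $m$, samples $x_1,\dots,x_n$.
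>
> 1. Compute the capped density $g$ and a minimizer $r^*$ of $\Psi$.
> 2. Let $H$ be the largest average value of $g$ over an interval of length $r^*$, and let $p(x)=\min\{H,\ \sup_{|u|\le2r^*}g(x+u)\}$.
> 3. Return a maximizer $\hat\lambda$ of $\prod_ip(x_i-\lambda')$ over $\lambda'\in r^*\mathbb Z$.

Let $D_f(t)=\int(\sqrt f-\sqrt{f^t})^2$. The best earlier bound for unimodal $f$, due to Compton and Valiant [CV25], gives error $O(t)$ once $nD_f(t)\ge C\log(n/\delta)$. The two-point lower bound requires only $nD_f(t)\gtrsim\log\frac1\delta$. Theorem 1.1 closes this gap, and our lower bound shows that the $\log n$ term is sometimes necessary.

**Corollary 1.2.** *There is a universal $c>0$ such that, for large $n$ and $\alpha=c\log n/n$, the density (1) has $\varepsilon^*(n,\frac1{10})\gtrsim n^{-1/2}$, although $nD_f(t)\gtrsim\log n$ for all $t\ge4\alpha$.*

When $L\gg\log n$, the cost of searching is negligible. In that regime a simpler argument gives the sharp constant, and unimodality is not needed. Let $\delta^*(n,\varepsilon)$ be the minimax probability of an error larger than $\varepsilon$, and define the Chernoff information
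$$\mathrm{Ch}(t)=\sup_{0<\beta<1}\ -\log\int f(x)^\beta f(x-t)^{1-\beta}\,dx .$$

**Theorem 1.3 (Sharp exponent).** *Let $f$ be any density with total variation $V<\infty$ and interquartile range $Q$. Let $n\ge2$ and $E=n\inf_{t>2\varepsilon}\mathrm{Ch}(t)$. There is a universal $C$ such that, if $C\log(nVQ)\le E\le n/8$, then*
$$E-O\Big(\sqrt{E\log(nVQ)}\Big)\ \le\ \log\frac1{\delta^*(n,\varepsilon)}\ \le\ E+O(E^{3/4}).$$

Both sides concern $f$ itself. Corollary 1.2 shows that the condition $E\gtrsim\log n$ cannot be dropped. Multimodal densities at moderate $\delta$ are not covered by either theorem.

### 1.3 Notations

A unimodal function is nondecreasing on $(-\infty,0]$ and nonincreasing on $[0,\infty)$. Placing the mode at $0$ loses no generality. We write $\varphi_r$ for the $\mathcal N(0,r^2)$ density, $Z$ for a standard Gaussian, and $\wedge$ for the minimum. The notation $D_b(t)=\|\sqrt b-\sqrt{b^t}\|_2^2$ applies to any integrable $b\ge0$. The symbols $\lesssim$ and $O(\cdot)$ hide universal constants. Statements about densities hold up to null sets.

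## 2 Related Work

The asymptotic theory, including densities with singularities, is developed in [IH81]. Le Cam [LC73] and Birgé [Bir83] showed that the two-point rate is attained when the model has bounded metric dimension. Unimodal location families do not have uniformly bounded dimension.

The smoothing method of [GLPV22] was extended to high dimensions and to unknown symmetric densities in [GLP23a, GLP23b]. The closest work to ours is [CV25]. Besides the unimodal upper bound quoted above, it shows that the two-point rate can fail badly for symmetric multimodal densities. Wang and Gao [WG26] attain the two-point rate without knowing $f$, for symmetric unimodal densities with monotone hazard rate. To our knowledge, no earlier result determines the minimax error in a general class where that rate fails.

Several ideas come from elsewhere:

- Balancing information against log-volume is familiar from bounds on Bayes risk [HO97], and our potential resembles the replica-symmetric formulas of high-dimensional inference [RP19].
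- The upper bound separates fluctuations of the true likelihood from a union bound over competitors, as in channel coding [Gal65].
- The lower bound uses the spine method of [LPP95]. The logarithmic cost of searching for one bump is well known in signal detection [ADH05].
- Theorem 1.3 uses standard tools. Its lower bound is the tilting argument of [SGB67], and asymptotic exponents of this type for a fixed $f$ appear in [Hay10].

## 3 Smoothed Fisher information of unimodal densities

Let $g$ be a bounded unimodal density, and let $\ell(u)$, $u>0$, be its decreasing rearrangement. Choose nested intervals $T_u\ni0$ of length $u$, with $g\ge\ell(u)$ on $T_u$ and $g\le\ell(u)$ outside. Note that $g(x)\le\ell(|x|)$. Define
$$\mu(u)=\int_0^u\ell=\int_{T_u}g,\qquad a(u)=\frac{\mu(u)}u,\qquad \Delta(u)=\mu(u)-u\ell(u).$$
Thus $a(u)$ is the largest average of $g$ over an interval of length $u$, and $\Delta(u)$ is the mass above the level $\ell(u)$.

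At scale $u$, information comes from this excess mass and from the sides of the density below it. We measure the two parts by
$$J_{\rm top}(u)=\frac{\Delta(u)^2}{\mu(u)},\qquad J_{\rm side}(u)=D_{g\wedge\ell(u)}(u).$$
The following lemmas are proved in Appendix A. The first says that the side information, summed over all scales, is already visible to a two-point test.

**Lemma 3.1.**

*(a) $D_{g\wedge H}(t)$ is nondecreasing in $t\ge0$ and in $H$.*

*(b) For $t\ge0$, $D_{g\wedge\ell(u)}(t)\le(t/u+4t^2/u^2)\,J_{\rm side}(u)$.*

*(c) For $r\le s$, $\int_r^sJ_{\rm side}(v)\,dv/v\le D_{g\wedge\ell(r)}(s)$.*

The next lemma shows that the two parts account for the smoothed Fisher information.

**Lemma 3.2.** *For every $r>0$,*
$$J_{\rm top}(r)\ \lesssim\ J(r)\ \lesssim\ J_{\rm top}(r)+J_{\rm side}(r)\ \lesssim\ A(r/50,r).$$

Finally, the top information sums to a relative entropy. For $r\le s$ with $y=\ell(s)>0$, put
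$$\Lambda(z)=z\log\frac zy-z+y,\qquad F(r,s)=r\Lambda(a(r))+\int_r^s\Lambda(\ell(u))\,du .$$
This compares the peak of $g$, averaged at resolution $r$, with a flat background of height $y$.

**Lemma 3.3.** *For such $r$ and $s$,*
$$\frac12\int_r^sJ_{\rm top}(v)\frac{dv}v\ \le\ F(r,s)\ \le\ \int_r^sJ_{\rm top}(v)\frac{dv}v+\frac{\Delta(s)^2}{sy}.$$

## 4 A Finite Sample Analysis of the Capped MLE

The upper bound in Theorem 1.1 is the case $m=n/C$ of the following result, which we prove in Appendix B.

**Theorem 4.1.** *There are universal constants $C_0$ and $K_0$ with the following property. If $f$ is unimodal, $\delta\le\frac1{10}$, $m\ge2L$ and $n\ge C_0m$, then Algorithm 1 satisfies $|\hat\lambda-\lambda|\le K_0\,\rho(m,\delta)$ with probability at least $1-\delta$.*

*Proof sketch.* Capping ensures that every upper level set of $p$ has probability at least $\tau$. These sets are nested, so with high probability each receives at least half of its expected number of samples. On this one event, the true location has a guaranteed advantage in log-likelihood over all competitors. Combined with a Hellinger bound, this shows that a competitor at distance $2s$ wins with probability $\exp(-\Omega(nA(r^*,s)))$. For $s>\rho$ we have $mA(r^*,s)>L+\log(s/r^*)$, which pays for a union bound over the grid.

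## 5 A Matching Lower Bound

The lower bound says that if no range of finer scales pays for its own search, then the error is at least the current scale. We prove it in Appendix C.

**Theorem 5.1.** *There is a universal $\eta>0$ with the following property. Let $g$ be a bounded unimodal density, let $n\ge L\ge\log10$, and suppose that*
$$nA(r,s)\le\eta\Big(L+\log\frac sr\Big)\quad\text{for all }0<r\le s. \tag{2}$$
*Then for every estimator using $n$ samples from $g^\lambda$, there is a $\lambda$ with $\Pr(|\hat\lambda-\lambda|\ge s/2)\ge e^{-3L/4}$.*

*Proof sketch.* At a cost of $O(\eta L)$ in relative entropy, we remove the dependence on $\lambda$ from everything except a very narrow spike. The spike may still carry much more than $L$ nats, so two-point arguments do not apply. Instead we average over its position, and show that the mixture is close in total variation to a model with no spike.

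*Proof of Theorem 1.1.* Only the lower bound remains. Take $m=Cn$ with $C>\max(1/\eta,8)$, and let $g$ be the capped density. For $s=\rho(m,\delta)$ and every $r\le s$, we have $\Psi(s)\le\Psi(r)+L$. This reads $mA(r,s)\le L+\log(s/r)$, so (2) holds. Since $f\ge(1-\tau)g$, every event under $f$ has at least $(1-\tau)^n\ge e^{-2L/C}$ times its probability under $g$. Hence every estimator errs by at least $s/2$ with probability greater than $\delta$, for some $\lambda$. ∎

## 6 Examples

**Regular densities.** Suppose that $\mathcal I_r$ equals $\mathcal I$ at the relevant radii. Then $\Psi(r)=m\mathcal Ir^2/2-\log r$ up to an additive constant. So $r^*=1/\sqrt{m\mathcal I}$, and $\rho=(1+o(1))\sqrt{2L/(m\mathcal I)}$ as $\delta\to0$. This is the expression in [GLPV22].

**The uniform distribution.** Capping leaves $f$ unchanged, and $J(r)\asymp\min(r,1)$. For $m\gg L$ this gives $r^*\asymp1/m$ and $\rho\asymp L/m$.

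**The hidden spike (proof of Corollary 1.2).** For $|x|\le\alpha$ and $t\ge4\alpha$, the difference $f(x)-f(x-t)$ is bounded below by a positive constant, and $f$ is bounded. Hence $D_f(t)\gtrsim\alpha$.

For $v\le1$, the smoothed density is $(1-\alpha)\varphi_\sigma+\alpha\varphi_w$, where $\sigma^2=1+v^2$ and $w^2=\alpha^2+v^2$. Since $\int(\varphi_w')^2/\varphi_\sigma\le\sigma/w^3$, we get $J(v)\lesssim v^2+\alpha^2v^2/w^3$. Integrating,
$$A(r,s)\lesssim s^2+\min(\alpha,\ \alpha^2/r).$$
Take $s=cn^{-1/2}$ and $L=\log10$. If $r\ge n^{-3/4}$, then $nA(r,s)\lesssim c^2+o(1)$. If $r<n^{-3/4}$, then $nA(r,s)\lesssim c\log n$, while $\log(s/r)\ge\frac15\log n$ for large $n$. So (2) holds when $c$ is small, and Theorem 5.1 applies with $g=f$. ∎

When $\alpha$ is instead a large multiple of $\log n/n$, the bound of [CV25] gives error $O(\log n/n)$. The transition therefore occurs at $n\alpha\asymp\log n$.

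## 7 Future Directions

The main remaining case is that of multimodal densities at moderate $\delta$. The sawtooth example of [GLPV22] has fine-scale information that is nearly periodic, and such information cannot pay for a search across periods. A formula for these densities would have to consider smoothing kernels other than Gaussians, such as kernels supported on a lattice.

A second question concerns constants. In regular models the potential gives the exact Gaussian constant, but Theorem 1.1 is proved only up to constant factors. It would be interesting to know when the crossing of two minima of $\Psi$ locates the transition to within a factor $1+o(1)$ in $n$.

## References

- [ADH05] E. Arias-Castro, D. Donoho, X. Huo. Near-optimal detection of geometric objects by fast multiscale methods. *IEEE Trans. Inf. Theory*, 2005.
- [Bir83] L. Birgé. Approximation dans les espaces métriques et théorie de l'estimation. *Z. Wahrsch. Verw. Gebiete*, 1983.
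- [CV25] S. Compton, G. Valiant. Attainability of two-point testing rates for finite-sample location estimation. arXiv:2502.05730.
- [Dan45] H. Daniels. The statistical theory of the strength of bundles of threads I. *Proc. R. Soc. A*, 1945.
- [Gal65] R. Gallager. A simple derivation of the coding theorem and some applications. *IEEE Trans. Inf. Theory*, 1965.
- [GLP23a] S. Gupta, J. Lee, E. Price. High-dimensional location estimation via norm concentration for subgamma vectors. ICML 2023.
- [GLP23b] S. Gupta, J. Lee, E. Price. Finite-sample symmetric mean estimation with Fisher information rate. COLT 2023.
- [GLPV22] S. Gupta, J. Lee, E. Price, P. Valiant. Finite-sample maximum likelihood estimation of location. arXiv:2206.02348.
- [GLPV23] S. Gupta, J. Lee, E. Price, P. Valiant. Minimax-optimal location estimation. NeurIPS 2023.
- [Hay10] M. Hayashi. Two non-regular extensions of the large deviation bound. *Comm. Statist. Theory Methods*, 2010.
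- [HO97] D. Haussler, M. Opper. Mutual information, metric entropy and cumulative relative entropy risk. *Ann. Statist.*, 1997.
- [Ibr56] I. Ibragimov. On the composition of unimodal distributions. *Theory Probab. Appl.*, 1956.
- [IH81] I. Ibragimov, R. Has'minskii. *Statistical Estimation: Asymptotic Theory*. Springer, 1981.
- [LC73] L. Le Cam. Convergence of estimates under dimensionality restrictions. *Ann. Statist.*, 1973.
- [LPP95] R. Lyons, R. Pemantle, Y. Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. *Ann. Probab.*, 1995.
- [RP19] G. Reeves, H. Pfister. The replica-symmetric prediction for random linear estimation with Gaussian matrices is exact. *IEEE Trans. Inf. Theory*, 2019.
- [SGB67] C. Shannon, R. Gallager, E. Berlekamp. Lower bounds to error probability for coding on discrete memoryless channels I. *Inform. Control*, 1967.
- [WG26] Q. Wang, C. Gao. Instance-optimal adaptive location estimation via multiscale mid-summaries. arXiv:2609.20749.

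## A Proofs from Section 3

**Proof of Lemma 3.1.** For unimodal $b$, write $\sqrt b=\int_0^\infty\mathbf 1\{\sqrt b>z\}\,dz$. A pair of levels $z,z'$ gives nested intervals $B'\subseteq B$. Let $\gamma_1$ and $\gamma_2$ be the distances between their left endpoints and between their right endpoints. When we expand the square in $D_b(t)$, this pair contributes $2|B'|-|B\cap(B'+t)|-|B\cap(B'-t)|$. Hence, for $t\ge0$,
$$D_b(t)=\iint\sum_{i=1}^2\min\{(t-\gamma_i)_+,\,|B'|\}\,dz\,dz'.$$

(a) The integrand is nonnegative and nondecreasing in $t$, and lowering the cap only removes pairs.

(b) Every nonempty level set of $b=g\wedge\ell(u)$ has length at least $u$. For $t\le u$, use $(t-\gamma)_+\le\frac tu(u-\gamma)_+$. For $t>u$, the triangle inequality and (a) give $D_b(t)\le\lceil t/u\rceil^2D_b(u)$.

(c) A pair that contributes to $J_{\rm side}(v)$, with $v\ge r$, is a pair of levels of $g\wedge\ell(r)$ with $|B'|\ge v$. Its contribution is $\sum_i(v-\gamma_i)_+$. It remains to note that
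$$\int_0^{s\wedge|B'|}(v-\gamma)_+\frac{dv}v\ \le\ (s\wedge|B'|-\gamma)_+\ \le\ \min\{(s-\gamma)_+,\,|B'|\}.\qquad∎$$

**Proof of Lemma 3.2.** Write $g=b+k$ with $b=g\wedge\ell(r)$. The function $k$ has mass $\Delta=\Delta(r)$ and is supported in $[-r,r]$, where $g$ has mass at least $\mu=\mu(r)$.

*First inequality.* Let $G=g_r*\varphi_r=g*\varphi_{\sqrt2r}$, so that $G\le\ell(r)+\Delta/r=\mu/r$. By Cauchy–Schwarz,
$$G'(x)^2\le\mathcal I_r\int g_r(z)\varphi_r(x-z)^2\,dz\le\frac{\mathcal I_rG(x)}r\le\frac{J(r)\mu}{r^4}.$$
The derivative of $k*\varphi_{\sqrt2r}$ is at most $-c\Delta/r^2$ at $2r$, and at least $c\Delta/r^2$ at $-2r$, for a universal $c>0$. Convolution with a Gaussian preserves unimodality, possibly moving the mode [Ibr56]. So the derivative of $b*\varphi_{\sqrt2r}$ is nonpositive at $2r$ or nonnegative at $-2r$. At one of these points $|G'|\ge c\Delta/r^2$, and therefore $\Delta^2/\mu\lesssim J(r)$.

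*Second inequality.* We have $b_r'(x)=\frac1{2r}\mathbb E[Z(b(x+rZ)-b(x-rZ))]$. Factoring the difference of squares and applying Cauchy–Schwarz gives
$$r^2\int\frac{(b_r')^2}{b_r}\le\mathbb E\big[Z^2D_b(2r|Z|)\big]. \tag{3}$$
By Lemma 3.1(b), this is $O(J_{\rm side}(r))$. For the other part,
$$r^2\int\frac{(k_r')^2}{g_r}\le r^2\,\frac{\Delta^2}\mu\int\frac{\sup_{|z|\le r}\varphi_r'(x-z)^2}{\inf_{|z|\le r}\varphi_r(x-z)}\,dx\lesssim J_{\rm top}(r). \tag{4}$$
Now use $(g_r')^2\le2(b_r')^2+2(k_r')^2$ and $g_r\ge b_r$.

*Third inequality.* Put $v=r/25$. By convexity of the squared Hellinger distance and Lemma 3.1(b),
$$\|\sqrt b-\sqrt{b_v}\|_2^2\le\mathbb E\,D_b(v|Z|)\le J_{\rm side}(r)/16 .$$
As in (4), $\|\sqrt{b_v}-\sqrt{g_v}\|_2^2\le\int k_v^2/g_v\lesssim J_{\rm top}(r)$. Also $D_{g_v}(r)\le r^2\mathcal I_v/4\lesssim J(v)$. The triangle inequality gives
$$\sqrt{J_{\rm side}(r)}\le\tfrac12\sqrt{J_{\rm side}(r)}+O\Big(\sqrt{J_{\rm top}(r)}+\sqrt{J(v)}\Big).$$
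So $J_{\rm top}(r)+J_{\rm side}(r)\lesssim J(r)+J(v)$. Since $\mathcal I_u$ is nonincreasing in $u$, we have $J(u)\lesssim A(u/2,u)$ for every $u$. Apply this at $u=r$ and $u=v$. ∎

**Proof of Lemma 3.3.** For almost every $v<s$ we have $va'(v)=\ell(v)-a(v)$. Writing $\ell=\ell(v)$ and $a=a(v)$,
$$-\partial_vF(v,s)=\Lambda(\ell)-\Lambda(a)-\Lambda'(a)(\ell-a)=\ell\log\frac\ell a-\ell+a .$$
Since $\ell\le a$, this lies between $(a-\ell)^2/(2a)$ and $(a-\ell)^2/a$. Moreover, $(a-\ell)^2/a=J_{\rm top}(v)/v$. Integrate from $r$ to $s$, and use $0\le F(s,s)\le s(a(s)-y)^2/y=\Delta(s)^2/(sy)$. ∎

**Limits of the potential.** Inequality (3) also holds with $g$ in place of $b$. Continuity of translation in $L^2$ then gives $J(r)\to0$ as $r\to0$. Next, $J(r)$ is the Fisher information of $X/r+Z$ for $X\sim g$. Lower semicontinuity of Fisher information gives $\liminf_{r\to\infty}J(r)\ge1$. Since $m>1$, the potential tends to infinity at both ends.

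## B Proof of Theorem 4.1

Write $r=r^*$ and $\bar g=g\wedge H$, where $H=a(r)$. After a translation by a grid point, we may assume that $|\lambda|\le r$. We show that, with high probability, the grid point $0$ has strictly larger likelihood than every distant grid point. Let $X\sim f^\lambda$.

By construction, $p\ge\bar g^\lambda$, and $p=H$ both on $\lambda+T_r$ and on $\lambda+\{g\ge H\}$. In particular, $p(X)>0$ almost surely.

**Step 1: $p$ is close to $\bar g^\lambda$.** Let $\xi=\|\sqrt p-\sqrt{\bar g^\lambda}\|_2$ and $b=g\wedge\ell(r)$. The function $b$ is maximal on an interval of length $r$ and monotone on either side. Hence $\sup_{|u|\le3r}b(x+u)\le\max_{|i|\le4}b(x+ir)$, with $i$ an integer. It follows that
$$0\le\sqrt{p(x+\lambda)}-\sqrt{\bar g(x)}\le\big(\sqrt H-\sqrt{\ell(r)}\big)\mathbf 1\{|x|\le4r\}+\max_{|i|\le4}\big(\sqrt{b(x+ir)}-\sqrt{b(x)}\big).$$
Since $r(\sqrt H-\sqrt{\ell(r)})^2\le J_{\rm top}(r)$, Lemmas 3.1(b) and 3.2 give $\xi^2\lesssim A(r/50,r)$. Minimality of $\Psi(r)$ gives $mA(r/50,r)\le\log50$. Therefore $\xi^2\lesssim1/m$.

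**Step 2: one event controls all level sets.** Let $\mathcal E$ be the event that
$$\#\{i:p(x_i)>z\}\ge\tfrac n2\Pr(p(X)>z)\quad\text{for all }0<z<H.$$
The sets $\{p>z\}$ are nested. Each contains $\lambda+\{f\ge M\}$, and so has probability at least $\tau$.

By a randomized quantile transform, the counts are values of the empirical counting function of $n$ uniform variables. The event $\mathcal E$ holds if that function is at least $\frac34nu$ at each point $u=\tau(3/2)^j\le1$, $j\ge0$. Since $n\tau\ge C_0L$, Chernoff's bound gives, for large $C_0$,
$$\Pr(\mathcal E^c)\le\sum_{j\ge0}e^{-n\tau(3/2)^j/32}\le\delta/2 .$$

**Step 3: one competitor.** Fix a grid point $t$ with $|t|\ge8r$. Put $s=|t|/2$, $y=\ell(s)$ and $D=D_p(t)$. The interval $\{p>y\}$ has length at most $s+4r\le|t|$, so
$$p^t\le y\quad\text{on }\{p>y\}. \tag{5}$$
If $y=0$, the competitor has likelihood zero almost surely. Assume $y>0$, and define
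$$\tilde p=p\wedge100y,\qquad\Gamma=\mathbb E\log\frac{p(X)}{\tilde p(X)}=\int_{100y}^\infty\Pr(p(X)>z)\,\frac{dz}z .$$
On $\mathcal E$ we have $\sum_i\log(p/\tilde p)(x_i)\ge n\Gamma/2$. Let $\mathcal B_t$ be the event $\prod_ip^t(x_i)\ge\prod_ip(x_i)$. Markov's inequality gives
$$\Pr(\mathcal B_t\cap\mathcal E)\le e^{-n\Gamma/4}\Big(\mathbb E\sqrt{p^t(X)/\tilde p(X)}\Big)^n .$$

The nonnegative function $f^\lambda-(1-\tau)\bar g^\lambda$ is supported where $p=H$. There $p^t\le\tilde p$: either $\tilde p=H$, or (5) applies. Therefore
$$\mathbb E\sqrt{p^t(X)/\tilde p(X)}-1\le(1-\tau)\int\bar g^\lambda\Big(\sqrt{p^t/\tilde p}-1\Big).$$
By (5), replacing $\tilde p$ by $p$ changes the integral by at most $\frac1{10}\int_{p>100y}p$. This is at most $D/8$, because $(\sqrt p-\sqrt{p^t})^2\ge0.81\,p$ on that set. Next, integrating over $\{p>0\}$,
$$\int\bar g^\lambda\Big(\sqrt{p^t/p}-1\Big)=-\frac D2+\int\frac{p-\bar g^\lambda}{\sqrt p}\big(\sqrt p-\sqrt{p^t}\big)\le-\frac D2+2\xi\sqrt D\le-\frac{3D}8+8\xi^2 .$$
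As $\tau\le\frac12$, we conclude that
$$\Pr(\mathcal B_t\cap\mathcal E)\le\exp\big(-n(\Gamma/4+D/8-8\xi^2)\big). \tag{6}$$

**Step 4: the exponent dominates $A(r,s)$.** By parts (c) and (a) of Lemma 3.1,
$$\int_r^sJ_{\rm side}(v)\frac{dv}v\le D_{\bar g}(|t|)\le(\sqrt D+2\xi)^2 .$$

For the top information, let $P$ equal $H$ on $T_r$ and $g$ on $T_s\setminus T_r$. Then $F(r,s)=\int_{T_s}\Lambda(P)$ and $y\le P(x)\le p(x+\lambda)$. For $z\ge y$,
$$\Lambda(z)\lesssim(\sqrt z-\sqrt y)^2+z\log_+\frac z{100y}.$$
At $z=P$, the first term integrates to at most $D$, by (5). Since $P$ is constant on $T_r$ and has the same integral there as $g$, the second term integrates to
$$\int_{T_s}g\log_+\frac P{100y}\le\int g^\lambda\log\frac p{\tilde p}\le2\Gamma .$$
Lemmas 3.2 and 3.3 now give $A(r,s)\lesssim\Gamma+D+\xi^2$. With (6) and Step 1, there are universal constants $c_1,c_2>0$ such that
$$\Pr(\mathcal B_t\cap\mathcal E)\le\exp\Big(-\frac nm\big(c_1\,mA(r,s)-c_2\big)\Big).$$

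**Step 5: the union bound.** Choose $K\ge4$ with $c_1\log K\ge2c_2$, and suppose that $s>K\rho$. Then $s>Kr$ and $\Psi(s)>\Psi(r)+L$, so $mA(r,s)>L+\log(s/r)$. For $C_0\ge8/c_1$, the last display is at most $\delta^4(r/s)^4$. Summing over these grid points gives at most $2\delta^4\sum_{i>8}(2/i)^4\le\delta/2$.

With probability at least $1-\delta$, therefore, $|\hat\lambda-\lambda|\le2K\rho+r\le(2K+1)\rho$. ∎

## C Proof of Theorem 5.1

Hidden constants in this proof do not depend on $\eta$. Put $y=\ell(s)$, $b=g\wedge y$ and $k=g-b$. By Lemma 3.2 and (2),
$$J_{\rm top}(s)+J_{\rm side}(s)\lesssim\eta L/n. \tag{7}$$

**Step 1: two cases.** Call $g$ *flat* if $\Delta(s)\le sy$ and $b\ge y/2$ on $[-3s,3s]$. In that case $y>0$ and $\Delta(s)^2/(sy)\le2J_{\rm top}(s)$. Lemmas 3.2 and 3.3 then give
$$nF(r,s)\lesssim\eta\Big(L+\log\frac sr\Big)\quad\text{for all }0<r\le s. \tag{8}$$

If $g$ is not flat, we claim that $\Delta(s)\lesssim\eta L/n$. If $\Delta(s)>sy$, then $\Delta(s)\le2J_{\rm top}(s)$. Otherwise $b<y/2$ on one of the intervals $T_s\pm4s$, while $b=y$ on $T_s$. Then $\Delta(s)\le sy\lesssim D_b(4s)\lesssim J_{\rm side}(s)$. The claim follows from (7).

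**Step 2: a model in which only a narrow spike moves.** Let $s_1=se^{-10L}$. Define $\tilde k=(g-\ell(s_1))_+$ in the flat case and $\tilde k=0$ otherwise. For $|\lambda|\le s$, set
$$b^-(x)=b(x-s)\wedge b(x+s),\qquad q_\lambda=b^-+\tilde k^\lambda .$$
Unimodality gives $b^-\le b^\lambda$, so $q_\lambda\le g^\lambda$. We claim that
$$\int\frac{(g^\lambda-q_\lambda)^2}{g^\lambda}\le2\int\frac{(b^\lambda-b^-)^2}{b^\lambda}+2\int\frac{(k-\tilde k)^2}g\lesssim\frac{\eta L}n. \tag{9}$$

The first integral on the right is at most $4\|\sqrt{b^\lambda}-\sqrt{b^-}\|_2^2\le8D_b(2s)\lesssim J_{\rm side}(s)$. If $g$ is not flat, the second is at most $\Delta(s)$. If $g$ is flat, its integrand on $T_s$ is at most $(z-y)^2/z\le2\Lambda(z)$, where $z=g\wedge\ell(s_1)$. The second integral is then at most $2F(s_1,s)$. So (9) follows from Step 1.

The mass $N=\int q_\lambda$ does not depend on $\lambda$. By (9), Cauchy–Schwarz and $n\ge L$, we have $N\ge\frac12$ when $\eta$ is small. Let $\mathbb Q_\lambda=(q_\lambda/N)^{\otimes n}$. Bounding relative entropy by $\chi^2$-divergence,
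$$\mathrm{KL}\big(\mathbb Q_\lambda\,\big\|\,(g^\lambda)^{\otimes n}\big)\le\frac n{N^2}\int\frac{(g^\lambda-q_\lambda)^2}{g^\lambda}\lesssim\eta L. \tag{10}$$

**Step 3: the spike cannot be found.** Let $\mathbb R_0=(b^-/\int b^-)^{\otimes n}$. Let $S$ be either $[-s,-s/2]$ or $[s/2,s]$, and let $\mathbb Q_S$ be the uniform mixture of the laws $\mathbb Q_\lambda$, $\lambda\in S$. We show that
$$d_{\rm TV}(\mathbb Q_S,\mathbb R_0)\le0.02. \tag{11}$$
If $g$ is not flat, the two laws are equal. So assume that $g$ is flat. Then $b^-\ge y/2$ on the support of every $\tilde k^\lambda$.

Under $\mathbb Q_\lambda$, label each sample as *background* or *spike*, according to the component that produced it. Write the spike samples as $\lambda+Y_i$, and let $\mathcal G$ be the $\sigma$-field generated by the labels and the $Y_i$. In the ratio $d\mathbb Q_{\lambda+t}/d\mathbb R_0$, each background sample contributes a factor with conditional mean one. Hence, for $\lambda+t\in S$,
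$$\mathbb E\Big[\frac{d\mathbb Q_{\lambda+t}}{d\mathbb R_0}\,\Big|\,\mathcal G\Big]\le W(t):=\prod_{\rm spike}\Big(1+\frac{2\tilde k(Y_i-t)}y\Big).$$
Since $\tilde k$ is supported in $[-s_1,s_1]$, we have $W(t)=1$ for $|t|>2s_1$.

Now let $0<|t|\le2s_1$. Define the nonincreasing function $\kappa(u)=2(\ell(u)/y-1)_+$, so that $2\tilde k(x)/y\le\kappa(|x|)$. Then $W(t)\le e^{U(t)}V(t)$, where
$$U(t)=\sum_{\rm spike}\log\Big(1+\kappa\big(\tfrac13\max(|t|,|Y_i|)\big)\Big),\qquad V(t)=\prod_{|Y_i-t|<|t|/2}\frac{1+\kappa(|Y_i-t|)}{1+\kappa(|t|/2)}.$$
Indeed, $\max(|Y_i-t|,|t|/2)\ge\frac13\max(|t|,|Y_i|)$ for every $i$. Both factors are controlled by
$$\Sigma(t)=ny\int_0^\infty\kappa(u)\log\big(1+\kappa(\max(|t|/3,u))\big)\,du .$$

The spike samples have intensity $n\tilde k(x)/N\le ny\kappa(|x|)$. Substituting $|x|=3u$ gives $\mathbb EU(t)\le6\Sigma(t)$. In the range that defines $V(t)$ we have $|Y_i|>|t|/2$. Independence of the samples therefore gives
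$$\log\mathbb EV(t)\le2ny\,\frac{\kappa(|t|/2)}{1+\kappa(|t|/2)}\int_0^{|t|/2}\kappa(u)\,du\le2\Sigma(t).$$

We have $\log(1+\kappa(u))\le2\log(\ell(u)/y)$ for $u\le s$, and $(z-y)\log(z/y)\le2\Lambda(z)$ for $z\ge y$. These give $\Sigma(t)\le8nF(|t|/3,s)$. Since $\log(s/|t|)\ge L$, inequality (8) yields
$$\Sigma(t)\lesssim\eta\log(s/|t|).$$

To control $U(t)$ for all $t$ at once, we use Daniels' inequality [Dan45]. It states that, with probability at least $1-1/B$, an empirical distribution function is everywhere at most $B$ times the true one. Apply it to the $|Y_i|$, assigning the value $\infty$ to background samples. Each $U(t)$ is a sum of a nonnegative nonincreasing function of the $|Y_i|$. So there is an event $G\in\mathcal G$, of probability at least $1-10^{-4}$, on which $U(t)\le10^4\,\mathbb EU(t)$ for all $t$. For small enough $\eta$,
$$\mathbb E[W(t)\mathbf 1_G]\le e^{(6\cdot10^4+2)\Sigma(t)}\le(s/|t|)^{1/2}.$$

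Let $\overline W=\frac2s\int_{|t|\le2s_1}W(t)\,dt$. Then
$$\mathbb E\Big[\frac{d\mathbb Q_S}{d\mathbb R_0}\,\Big|\,\mathcal G\Big]\le1+\overline W,\qquad\mathbb E[\overline W\mathbf 1_G]\le8\sqrt{2s_1/s}\le2\cdot10^{-4}.$$
By the conditional Jensen inequality, for every $\lambda\in S$,
$$\mathbb E_{\mathbb Q_\lambda}\Big(\frac{d\mathbb Q_S}{d\mathbb R_0}\Big)^{-1/2}\ge\mathbb E\,(1+\overline W)^{-1/2}\ge\Pr(G)-\tfrac12\mathbb E[\overline W\mathbf 1_G]\ge1-2\cdot10^{-4}.$$
The average of the left side over $\lambda\in S$ is the Hellinger affinity between $\mathbb Q_S$ and $\mathbb R_0$. Two laws with affinity $\theta$ have total variation distance at most $\sqrt{1-\theta^2}$. This proves (11).

**Step 4: returning to $g$.** Draw $\lambda$ uniformly from $[-s,-s/2]\cup[s/2,s]$. An estimate within less than $s/2$ of $\lambda$ has the correct sign. By (11), under the laws $\mathbb Q_\lambda$, every estimator errs by at least $s/2$ with probability at least $0.48$.

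Let $\pi$ be the probability of the same event when the samples come from $g^\lambda$. Data processing and (10) give
$$0.48\log\frac1\pi\le\log2+O(\eta L).$$
Since $L\ge\log10$, we obtain $\log\frac1\pi\le(0.63+O(\eta))L\le\frac34L$ for small $\eta$. ∎

## D Proof of Theorem 1.3

For a shift $t$, write $\phi(\beta)=-\log\int f(x)^\beta f(x-t)^{1-\beta}dx$. On $(0,1)$ this function is concave and takes values in $[0,\mathrm{Ch}(t)]$.

**Lower bound on $\delta^*$.** Fix $t>2\varepsilon$ with $c:=\mathrm{Ch}(t)\le1$, and let $\gamma=E^{-1/4}<\frac12$. Let $\beta$ maximize $\phi$ on $[\gamma,1-\gamma]$. Let $R$ be the density proportional to $f(x)^\beta f(x-t)^{1-\beta}$, and put $U=\log(f/f^t)$. On the support of $R^{\otimes n}$,
$$f^{\otimes n}\wedge(f^t)^{\otimes n}=R^{\otimes n}\exp\Big(-n\phi(\beta)-\chi\Big(\sum_iU(x_i)\Big)\Big),\qquad\chi(z)=\max\{\beta z,(\beta-1)z\}.$$

We have $\mathbb E_RU=-\phi'(\beta)$, which vanishes if $\beta$ is interior. If $\beta=\gamma$, concavity and $\phi\ge0$ give $0\le\mathbb E_RU\le2c$. The other endpoint is symmetric. In all cases $\chi(\mathbb E_RU)\le2\gamma c$.

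Also $\mathbb E_Re^{\pm\gamma U/2}=e^{\phi(\beta)-\phi(\beta\pm\gamma/2)}\le e^c$, which implies $\mathbb E_RU^2\lesssim c/\gamma^2$. The function $\chi$ is $1$-Lipschitz, so Chebyshev's inequality gives
$$\delta^*\ge\frac12\int f^{\otimes n}\wedge(f^t)^{\otimes n}\ge\frac14\exp\Big(-nc-2\gamma nc-O\big(\sqrt{nc}/\gamma\big)\Big).$$
Letting $nc$ approach $E$ gives $\log(1/\delta^*)\le E+O(E^{3/4})$.

**Upper bound on $\delta^*$.** Note that $VQ\ge1$, because $V\ge2\sup f\ge1/Q$. Put
$$\gamma=\sqrt{\log(nVQ)/E}\le\tfrac12,\qquad r=\frac{n^{-1/\gamma}}{6V},\qquad p(x)=\sup_{|u|\le r}f(x+u).$$
Since $e^{-\mathrm{Ch}(t)}\ge\int f\wedge f^t\ge1-Vt/2$ and $E\ge1$, we have $\varepsilon\ge1/(2nV)>r$.

Except with probability $2e^{-n/8}$, the sample median lies between the quartiles of $f^\lambda$. This confines $\lambda$ to a known interval of length $Q$. Take as candidates the points of $r\mathbb Z$ within distance $r$ of that interval, and sort them by decreasing $\prod_ip(x_i-\lambda')$. Return the midpoint of the longest initial segment of this list whose diameter is at most $2\varepsilon-2r$.

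Suppose that the median is correctly placed, and let $\lambda_0$ be a candidate within $r$ of $\lambda$. If $\lambda_0$ belongs to the segment, the error is at most $\varepsilon$. Otherwise, two candidates at some distance $t_0>2\varepsilon-2r$ both have likelihood at least
$$\prod_ip(x_i-\lambda_0)\ge\prod_if(x_i-\lambda).$$
For a fixed pair and any $\beta\in(0,1)$, this has probability at most
$$\int p^{\otimes n}\wedge(p^{t_0})^{\otimes n}\le\Big(\int\bar f(x)^\beta\bar f(x-t)^{1-\beta}dx\Big)^n,$$
where $t=t_0+2r>2\varepsilon$ and $\bar f(x)=\sup_{|u|\le3r}f(x+u)$.

By concavity, some $\beta\in[\gamma,1-\gamma]$ has $\phi(\beta)\ge(1-\gamma)E/n$. We also have $\int(\bar f-f)\le6rV=n^{-1/\gamma}$. Subadditivity of fractional powers and Hölder's inequality then bound the last integral by $e^{-(1-\gamma)E/n}+3/n$. Its $n$-th power is $O(e^{-(1-\gamma)E})$.

All candidates lie among the $O(VQn^{1/\gamma})$ grid points within $Q+r$ of $\lambda$. A union bound over pairs gives
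$$\delta^*\le2e^{-n/8}+O\big((VQ)^2n^{2/\gamma}\big)\,e^{-(1-\gamma)E}\le\exp\Big(-E+O\big(\sqrt{E\log(nVQ)}\big)\Big).\qquad∎$$
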